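# Sitting closer to friends than enemies: a one-page hardness proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cygan, Pilipczuk, Pilipczuk and Wojtaszczyk proved that embedding a signed graph in the line is NP-complete, and that it has no subexponential algorithm unless the Exponential Time Hypothesis fails. We prove both statements by one direct reduction from 3-SAT. The only gadget is a triangle, and a satisfying assignment is turned into an embedding by a four-row table. The same proof covers the ordering and metric formulations of the problem. We also show that these two formulations are not equivalent in general.

## 1. Introduction

A *signed graph* $G=(V,E^+,E^-)$ is a simple graph whose edges are positive or negative. The ends of a positive edge are *friends*, and the ends of a negative edge are *enemies*.

- A linear order of $V$ is *feasible* if, for every vertex $u$, no enemy of $u$ lies between $u$ and a friend of $u$. **Line Cluster Embedding** asks whether $G$ has a feasible order.
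- A *drawing* is a map $f\colon V\to\mathbb R$ such that $|f(u)-f(v)|<|f(u)-f(w)|$ whenever $v$ is a friend of $u$ and $w$ is an enemy of $u$. Drawings in $\mathbb R^d$ are defined in the same way.

The inequalities are strict, so a small perturbation makes any drawing injective. Its left-to-right order is then feasible. Thus **a graph with a drawing has a feasible order**.

### Previous work

Kermarrec and Thraves [1] introduced drawings. They gave a polynomial-time algorithm for complete signed graphs on the line and asked about general signed graphs.

Cygan et al. [2] proved that Line Cluster Embedding is NP-complete (their Theorem 4.3). They also stated that minimising the dimension of a drawing is NP-hard (Corollary 4.4), and proved a lower bound under the Exponential Time Hypothesis, ETH (Theorem 4.6). Their proof uses the chain

$$\text{3-SAT}\to\text{Set Splitting}\to\text{Acyclic Digraph Partition}\to\text{Line Cluster Embedding},$$

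where the first step is spelled out to obtain the ETH bound. To my knowledge, this is the only previous proof. Later work, such as [3], relies on it. The algorithmic results of [2] are separate and are not treated here.

Short reductions from Betweenness are known for related problems on partial preferences [4, 5]. In those problems, comparisons can be prescribed individually. In a signed graph, each friend of a vertex is compared with every one of its enemies, and each edge acts at both ends. Gadgets that share vertices therefore interfere, and those reductions do not apply directly.

### What is new

We give a simpler proof of the main theorem of [2], including both of its companion statements.

**Theorem 1.** For each of the two problems "does $G$ have a feasible order?" and "does $G$ have a drawing in the line?", the following hold.

1. The problem is NP-complete.
2. Unless ETH fails, there is $\delta>0$ such that no algorithm solves it in time $O(2^{\delta(|V|+|E^+|+|E^-|)})$.

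In particular, it is NP-hard to find the least $d$ such that $G$ has a drawing in $\mathbb R^d$.

The proof uses no intermediate problem and no lemma from [1] or [2]. The longest step in [2] builds a global order from seven blocks, using two topological orders and two lexicographic orders, and then checks each type of vertex. Here each triangle is placed independently at fixed integer coordinates, and only one type of edge needs a separate check.

Two ideas are borrowed. Encoding a binary choice by the two sides of a special vertex appears in [2], and earlier in Opatrny's hardness proof for Betweenness [6]. Expressing a ternary constraint by two betweenness conditions with an auxiliary element also goes back to [6]. The new step is to build the triangles on private copies, each held on the correct side by a single positive edge. This removes the interference between gadgets.

Sections 2 and 3 contain the whole proof. Section 4 is an independent remark showing that a feasible order need not imply a drawing.

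## 2. The reduction

Let $\varphi$ be a 3-CNF formula with $n$ variables and $m$ clauses. By repeating literals, assume that every clause has exactly three.

A *triangle* $[p,q,r]$ consists of positive edges $pq$ and $qr$ and a negative edge $pr$. We call $q$ its *middle*. Note that $[p,q,r]$ and $[r,q,p]$ are the same triangle.

**The graph $G_\varphi$.** Start with a vertex $s$ and the following *anchors*: the $2n$ literals, a vertex $y_C$ for each clause $C$, and a vertex $t$. Make every anchor an enemy of $s$. Then add the triangles

$$
\begin{array}{ll}
[\,x',\ s,\ \bar x'\,] & \text{for each variable } x,\\[3pt]
[\,a',\ y_C',\ b'\,]\ \text{ and }\ [\,y_C',\ t',\ c'\,] & \text{for each clause } C=a\vee b\vee c.
\end{array}
$$

Here **each occurrence** of a primed symbol $z'$ denotes a new vertex, called a *copy* of the anchor $z$. Make each copy a friend of its anchor. There are no other edges.

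**Proposition 2.** The following are equivalent:

- (i) $\varphi$ is satisfiable;
- (ii) $G_\varphi$ has a drawing;
- (iii) $G_\varphi$ has a feasible order.

*Proof.* We observed (ii) ⇒ (iii) in the introduction.

**(iii) ⇒ (i).** Take a feasible order. Reversing it if necessary, assume that $t$ is to the right of $s$. Call the vertices to the right of $s$ *true* and those to the left *false*. Feasibility gives two facts.

- A copy has the same value as its anchor. Otherwise the anchor's enemy $s$ would lie between the anchor and a friend.
- In a triangle $[p,q,r]$, the vertex $q$ lies between $p$ and $r$. Indeed, $r$ cannot lie between $p$ and its friend $q$, and $p$ cannot lie between $r$ and its friend $q$.

By the variable triangles, $x$ and $\bar x$ have opposite values, so we have a truth assignment. Suppose that it falsifies a clause $C=a\vee b\vee c$. The first triangle of $C$ makes $y_C$ false. The second then makes $t$ false, a contradiction.

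**(i) ⇒ (ii).** Take a satisfying assignment. Make $t$ true, and for each clause $C=a\vee b\vee c$ give $y_C$ the value of $a\vee b$. Give each copy the value of its anchor. In every clause triangle, the value of the middle is now the OR of the values of the two ends.

Put $s$ at $0$, the true anchors at $2$, and the false anchors at $-2$. Read each triangle in the direction that matches a row of the following table, and place it accordingly.

| Triangle | Values | Positions |
|---|---|---|
| variable | false, $s$, true | $-1,\ 0,\ 1$ |
| clause | false, false, false | $-3,\ -2,\ -1$ |
| clause | true, true, true | $1,\ 2,\ 3$ |
| clause | false, true, true | $-1,\ 2,\ 3$ |

This is well defined because each copy belongs to exactly one triangle.

Every negative edge has length at least $2$. Every positive edge has length at most $1$, except the edge from $-1$ to $2$ in the last row. The end of that edge at $2$ has no enemies. Its end at $-1$ has just one enemy, which is farther away, at $3$. Hence we have a drawing. ∎

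## 3. Proof of Theorem 1

**NP-hardness.** The graph $G_\varphi$ has $2n+m+1$ anchors, $2n+6m$ copies and $n+2m$ triangles. Hence

$$|V|=4n+7m+2,\qquad |E^+|+|E^-|=7n+13m+1.$$

It can be built in polynomial time. Since 3-SAT is NP-hard [7], Proposition 2 shows that both problems are NP-hard. Finding the least dimension of a drawing decides whether there is a drawing in the line, so it is NP-hard too.

**Membership in NP.** A feasible order can be checked directly. For drawings, guess the left-to-right order $v_1,\dots,v_N$ of an injective drawing. The conditions $f(v_i)<f(v_{i+1})$ and all the distance comparisons then become homogeneous strict linear inequalities, as in [3]. By scaling, we may require each to hold with slack at least $1$. The resulting linear program can be solved in polynomial time.

**The ETH bound.** ETH asserts that, for some $\gamma>0$, 3-SAT cannot be solved in time $O^*(2^{\gamma n})$, where $O^*$ hides polynomial factors. As in [2], we use the Sparsification Lemma [8]:

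> For every $\varepsilon>0$ there is $K$ such that a 3-CNF formula on $n$ variables can be rewritten, in time $O^*(2^{\varepsilon n})$, as a disjunction of at most $2^{\varepsilon n}$ 3-CNF formulas on the same variables, each with at most $Kn$ clauses.

Suppose that one of our problems can be solved in time $O(2^{\delta(|V|+|E^+|+|E^-|)})$ for every $\delta>0$. Given $\varepsilon>0$, sparsify the input formula and apply the reduction to each resulting formula. Each graph has at most $(11+20K)n+3$ vertices and edges in total. Taking $\delta=\varepsilon/(11+20K)$ solves 3-SAT in time $O^*(2^{2\varepsilon n})$. As $\varepsilon$ is arbitrary, ETH fails. ∎

The proof also shows that Theorem 1 holds for graphs in which every vertex but one has at most one enemy.

## 4. A feasible order need not give a drawing

In [2], hardness is proved for orders and transferred to drawings through Theorem 2.1 of that paper. That statement, rephrased from [1], says that a signed graph has a drawing if and only if it has a feasible order. Its "if" direction fails for general signed graphs. Aracena and Thraves Caro [3] found an analogous separation for weighted graphs, using five distinct weights, and cyclic obstructions for a fixed order are studied in [5].

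**Proposition 3.** There is a signed graph with a feasible order but no drawing in the line.

*Proof.* Take vertices $v_0,\dots,v_{12}$, with all edges $v_iv_{i+1}$ positive and all edges $v_iv_{i+2}$ negative. Add four vertices $a,b,c,d$ as friends of $v_0,v_4,v_8,v_{12}$, respectively. Finally, add positive edges $ac$ and $bd$, and negative edges $bv_2$ and $cv_{10}$.

The order

$$v_0,\ a,\ v_1,\ v_2,\ v_3,\ v_4,\ b,\ v_5,\ v_6,\ v_7,\ v_8,\ c,\ v_9,\ v_{10},\ v_{11},\ v_{12},\ d$$

is feasible. Indeed, the only positive edges with nonconsecutive ends are $v_0v_1$, $v_4v_5$, $v_8v_9$, $ac$ and $bd$, and none of them passes over an enemy of one of its ends.

Suppose that there is a drawing. Make it injective and identify vertices with their positions. Each $[v_i,v_{i+1},v_{i+2}]$ is a triangle, so after a reflection we have $v_0<\dots<v_{12}$. Feasibility at $v_0,v_4,v_8,v_{12}$ then gives

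$$a<v_2<b<v_6<c<v_{10}<d.$$

Together with the distance conditions at $b$ and $c$, this yields

$$d-b\ <\ b-v_2\ <\ c-a\ <\ v_{10}-c\ <\ d-b,$$

a contradiction. ∎

This example does not affect the hardness proof for orders in [2]. The hardness statements made there for drawings are also true, by Theorem 1, whose proof supplies the coordinates explicitly.

## References

[1] A.-M. Kermarrec and C. Thraves. Can everybody sit closer to their friends than their enemies? *MFCS 2011*. Extended version: arXiv:1405.5023.

[2] M. Cygan, M. Pilipczuk, M. Pilipczuk and J. O. Wojtaszczyk. Sitting closer to friends than enemies, revisited. arXiv:1201.1869 (2012); *Theory of Computing Systems* 56 (2015). Statements and numbering cited here refer to the arXiv version.

[3] J. Aracena and C. Thraves Caro. The weighted sitting closer to friends than enemies problem in the line. arXiv:1906.11812.

[4] Z. Fitzsimmons and M. Lackner. Incomplete preferences in single-peaked electorates. *Journal of Artificial Intelligence Research* 67 (2020).

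[5] C. Thraves Caro and A. Tomasi. An ordinal theory of Robinson spaces: from single-peaked preferences to forbidden patterns. arXiv:2612.04370 (2026).

[6] J. Opatrny. Total ordering problem. *SIAM Journal on Computing* 8 (1979), 111–114.

[7] R. M. Karp. Reducibility among combinatorial problems. In *Complexity of Computer Computations*, Plenum, 1972, 85–103.

[8] R. Impagliazzo, R. Paturi and F. Zane. Which problems have strongly exponential complexity? *Journal of Computer and System Sciences* 63 (2001), 512–530.
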